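\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\kt}{\kappa^{(t,s)}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf The Sharp Time of Validity of the Herman-Kluk Propagator}
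\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subquadratic Hamiltonian whose flow expands at most at the exponential rate $\lambda$, the Herman-Kluk propagator with $N$ corrections is shown to approximate the Schr\"odinger propagator in operator norm with error $O((\eps e^{3\lambda|t|})^{N+1})$, in the whole range $\eps e^{3\lambda|t|}\leq1$. This extends the known time of validity from $\frac1{4\lambda}\log\eps^{-1}$ to $\frac1{3\lambda}\log\eps^{-1}$. Both the time and the error bound are optimal for every $N$, already for an autonomous Schr\"odinger operator in the plane and a coherent initial state. In particular, the approximation does not in general reach the Ehrenfest time $\frac1{2\lambda}\log\eps^{-1}$.
\end{abstract}

\section{Introduction}

We ask for how long the solutions of
\begin{equation}\label{eq:TDSE}
i\eps\frac{d}{dt}\psi^\eps=H^\eps\psi^\eps,\qquad H^\eps=-\frac{\eps^2}{2}\Delta+V(x),\qquad \psi^\eps(0)\in L^2(\Rbb^d),
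\end{equation}
are described by the approximation of Herman and Kluk \cite{HK} as $\eps\to0$. This approximation is a Fourier Integral Operator (FIO)
$$
\Ical^\eps(\kappa^t;u)\varphi(x)=\frac{1}{(2\pi\eps)^{3d/2}}\int_{\Rbb^{3d}}e^{\frac i\eps\Phi^t(x,y,q,p)}u(q,p)\varphi(y)\,dq\,dp\,dy,
$$
built from
\begin{itemize}
\item the flow $\kappa^t(q,p)=(q_t,p_t)$ of $h=\frac12|\xi|^2+V(x)$ and its action $S^t(q,p)$,
\item the phase
$\Phi^t=S^t+p_t\cdot(x-q_t)-p\cdot(y-q)+\frac i2|x-q_t|^2+\frac i2|y-q|^2$,
\item a symbol $u=\sum_{n\leq N}\eps^nu_n$, whose leading term is the Herman-Kluk prefactor
$u_0=\det(\partial_qq_t+\partial_pp_t+i\partial_qp_t-i\partial_pq_t)^{1/2}$.
\end{itemize}
The corrections $u_n$ are determined by the requirement that the error be $O(\eps^{N+1})$ at each fixed time. In this setting our result is as follows.

\medskip
\noindent\textbf{Theorem. }{\it Let $V\in C^\infty(\Rbb^d,\Rbb)$ have bounded derivatives of all orders $\geq2$, and suppose that the Jacobian of $\kappa^t$ is bounded by $C_0e^{\lambda|t|}$ with $\lambda>0$. Then for every $N\geq0$
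$$
\Big\|e^{-\frac i\eps H^\eps t}-\Ical^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^nu_n\Big)\Big\|_{L^2\to L^2}\leq C_N\big(\eps e^{3\lambda|t|}\big)^{N+1}
\quad\text{whenever }\eps e^{3\lambda|t|}\leq1 .
$$
For each $d\geq2$ there is a potential, with $C_0=\lambda=\sup\|\Hess h\|=1$, for which the opposite inequality holds for every $N$, with another positive constant, as soon as $t$ is large and $\eps e^{3t}$ is small.}
\medskip

Theorem~\ref{theo:main} will cover time-dependent Weyl operators and complex width matrices. Corollary~\ref{coro:energy} replaces $\lambda$ by the expansion rate in an energy window. Theorem~\ref{theo:sharp} gives the exact asymptotics of the error in the example.

The corrections $u_n$ were derived formally by Kay \cite{Kay}, and the first error bounds are due to Swart and Rousse \cite{SR}. They obtained $O(\eps^{N+1})$ on bounded time intervals and, for $N=0$, the bound $O(\eps^{1-\rho})$ for $|t|\leq C_T\log\eps^{-1}$ with an unspecified small $C_T$. Their Hamiltonians are polynomial in $\xi$. Robert \cite[Theorem~1.4]{Ro} removed this restriction, bounded $|u_n/u_0|$ by $C_ne^{4nK|t|}$ with $K=\sup\|\Hess h\|$, and obtained the error $O(\eps^{\rho(N+1)})$ for $|t|\leq\frac{1-\rho}{4K}\log\eps^{-1}$. To our knowledge this is the best result so far; see \cite{Bl} for an application and \cite{LL} for a survey. One may always take $\lambda=K$ in our theorem, and the best $\lambda$ can be much smaller.

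Two other logarithmic times serve for comparison. The expansion of a propagated coherent state in squeezed Gaussians holds up to $\frac1{6\lambda}\log\eps^{-1}$, see \cite{CR,HJ}. Taboada \cite{Ta} goes beyond this time near normally hyperbolic sets, with a different ansatz. Egorov's theorem holds up to the Ehrenfest time $\frac1{2\lambda}\log\eps^{-1}$, see \cite{BR}. One might hope that the Herman-Kluk propagator lasts as long as Egorov's theorem. Our example shows that it does not.

The proofs in \cite{SR,Ro} insert the FIO into \eqref{eq:TDSE} and solve transport equations. We instead multiply it on both sides by the exact propagator over the time $-t/2$. The two Gaussians in its kernel then meet at the midpoint of their trajectory, each after travelling for half of the time. This explains the constant $\frac13=\frac16+\frac16$. The product is a pseudodifferential operator, in whose symbol the exponentially large prefactor $u_0$ is cancelled by the overlap of the two wave packets. The example uses a trajectory with a Jacobi field that decays in both time directions, which makes the graph of $\kappa^t$ fold sharply.

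Several ingredients come from elsewhere. Working from the middle of a time interval is a familiar way to double an Ehrenfest time, as in \cite{AN}. The profile equation underlies \cite{CR,HJ}. Lemma~\ref{lemma:egorov} is a variant of the long-time Egorov theorem of \cite{BR}, and Lemma~\ref{lemma:overlap} is a form of the dispersive estimate for metaplectic operators in \cite{CNT}. We prove both lemmas in the form needed here.

\subsection*{Organisation of the paper and notation}

Section~\ref{sec:FIO} fixes the hypotheses and collects the facts that we use without proof. Section~\ref{sec:comp} computes the composition of an FIO with the two half-time propagators. The upper bound follows in Section~\ref{sec:main} and its optimality in Section~\ref{sec:sharp}. The appendix evaluates a series needed for the example.

Points of phase space are written $X=(x,\xi)$, $z=(q,p)$ or $w$, and $D=-i\partial$. The inner product of $L^2$ is antilinear in its first argument, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. We put $\|f\|_k=\sum_{|\alpha|+|\beta|\leq k}\|x^\alpha\partial^\beta f\|$ and call the corresponding space $\Sigma^k$. The Weyl quantisation is $\op^\eps$, with $\op=\op^1$. Further $\hat X=(x,D_x)$, $\hat X^\eps=(x,\eps D_x)$ and $\Pi_\zeta=e^{-i\zeta\cdot\hat X}$ for $\zeta\in\Rbb^{2d}$. Constants $C$ may depend on orders of differentiation and of expansion, and on the bounds in our hypotheses. They do not depend on $\eps$, on times or on trajectories.

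\section{Hamiltonian flows and Fourier Integral Operators}\label{sec:FIO}

\subsection{Symbol classes and flows}

\begin{definition}
For $\nu\geq1$, the class $S_\nu$ consists of the smooth functions with $|\partial^\alpha a|\leq C_\alpha\nu^{|\alpha|}$ for all $\alpha$. A family is \textbf{bounded in $S_\nu$} if the $C_\alpha$ can be chosen uniformly; here $\nu$ may vary along the family.
\end{definition}

Let $H^\eps(t)=\op^\eps(h_0(t)+\eps h_1(t))$, with propagator $U^\eps(t,s)$. Let $\kt$ be the flow of $h_0$ and $F^{(t,s)}$ its Jacobian. We assume:
\begin{itemize}
\item[(H)] $h_0,h_1\in C(\Rbb,C^\infty(\Rbb^{2d},\Rbb))$, and $\partial_X^\alpha h_j$ is bounded on $\Rbb\times\Rbb^{2d}$ for $|\alpha|\geq2-j$.
\item[(L)] $\|F^{(t,s)}(z)\|\leq C_0e^{\lambda|t-s|}$ for all $t,s,z$, where $\lambda>0$.
\end{itemize}
By Gronwall's lemma, (H) implies (L) with $C_0=1$ and any positive $\lambda\geq\sup\|\Hess h_0\|$. Thus (L) only names the rate.

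\begin{lemma}\label{lemma:flow}
For $|\alpha|\geq1$ we have $|\partial^\alpha\kt|\leq Ce^{|\alpha|\lambda|t-s|}$. Consequently, composition with $\kt$ maps bounded sets of $S_\nu$ to bounded sets of $S_{\nu e^{\lambda|t-s|}}$.
\end{lemma}
\begin{proof}
Let $t\geq s$, the other case being symmetric. For $|\alpha|\geq2$, the function $\partial^\alpha\kappa^{(\sigma,s)}$ vanishes at $\sigma=s$ and solves the linearised equation with a source. By induction the source is $O(e^{|\alpha|\lambda(\sigma-s)})$. Now use (L) and
$\int_s^te^{\lambda(t-\sigma)}e^{|\alpha|\lambda(\sigma-s)}d\sigma\leq Ce^{|\alpha|\lambda(t-s)}$. The second claim follows from the chain rule.
\end{proof}

\subsection{Definition of the FIOs and facts from Weyl calculus}

Let $\Theta^x,\Theta^y$ be complex symmetric matrices with positive definite real part. All our estimates are uniform when they range over a compact set of such matrices. Put $G_\Theta(x)=e^{-x\cdot\Theta x/2}$ and
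$$
g^+=(2\pi)^{-\frac d4}G_{\Theta^x},\qquad g^-=(2\pi)^{-\frac d4}G_{\overline{\Theta^y}},\qquad
\Lambda_zf(x)=\eps^{-\frac d4}e^{\frac i\eps p\cdot(x-q)}f\Big(\frac{x-q}{\sqrt\eps}\Big).
$$
The map $\Lambda_z$ is unitary, and $\Lambda_z^*\op^\eps(a)\Lambda_z=\op(a(z+\sqrt\eps\,\cdot))$. Let $S^{(t,s)}(z)=\int_s^t(p_\sigma\cdot\dot q_\sigma-h_0)\,d\sigma$ be the action of the trajectory which starts from $z$ at time $s$.

\begin{definition}
For a bounded function $u$ on $\Rbb^{2d}$ we define, as a weak integral,
\begin{equation}\label{eq:FIO}
\Ical^\eps(\kt;u)=\frac1{(2\pi\eps)^d}\int_{\Rbb^{2d}}u(z)\,e^{\frac i\eps S^{(t,s)}(z)}\,\big|\Lambda_{\kt(z)}g^+\big\rangle\big\langle\Lambda_zg^-\big|\,dz .
\end{equation}
\end{definition}

This is the operator $\Ical^\eps(\kt;u;\Theta^x,\Theta^y)$ of \cite{SR}. For $\Theta^x=\Theta^y=\id$ it is the one in the introduction. The FBI transform $\Tcal\psi(z)=(2\pi\eps)^{-d/2}\langle\Lambda_zg^-,\psi\rangle$ is a multiple of an isometry, as is its analogue for $g^+$, and $\kt$ preserves volume. Hence
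\begin{equation}\label{eq:crude}
\|\Ical^\eps(\kt;u)\psi\|\leq C\|u\,\Tcal\psi\|_{L^2(\Rbb^{2d})}.
\end{equation}
In terms of the $d\times d$ blocks $F_{jk}$ of $F^{(t,s)}(z)$, the Herman-Kluk prefactor is
\begin{equation}\label{eq:u0}
u_0=(\det\Zcal)^{\frac12}e^{-i\int_s^th_1(\sigma,\kappa^{(\sigma,s)}(z))d\sigma},\quad
\Zcal=\Theta^xF_{11}-i\Theta^xF_{12}\Theta^y+iF_{21}+F_{22}\Theta^y .
\end{equation}
The root is continued in $t$ from the value $\det((\Theta^x+\Theta^y)^{1/2})$ at $t=s$.

We use the following standard facts. See \cite[Chapter~4]{Zw} for (W1) and (W2), \cite[Section~1]{Ro} and \cite[Theorem~1.2]{MR} for (W3), and \cite[Chapter~4]{Fo} and \cite{CR} for (W4).
\begin{itemize}
\item[(W1)] If $|\partial^\alpha a|\leq C_\alpha\langle X\rangle^l$ for all $\alpha$ and some $l\in\Nbb$, then $\|\op(a)f\|_k\leq C\|f\|_{k+l}$. The constant is linear in finitely many $C_\alpha$. In particular, $\op^\eps$ maps bounded sets of $S_\nu$ to bounded sets of operators if $\eps\nu^2\leq1$.
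\item[(W2)] Let $Q$ be a non-degenerate real quadratic form. The operators $e^{i\theta Q(D)}$, $|\theta|\leq1$, are equicontinuous on $S_1$ and have the $\theta$-derivative $iQ(D)e^{i\theta Q(D)}$. On bounded sets of $S_1$ they preserve locally uniform convergence.
\item[(W3)] Let $a(\sigma,X)$ be real and continuous in $\sigma$, and let $\nabla_Xa(\sigma,0)$ and all $X$-derivatives of order $\geq2$ be bounded. Then $i\dot f=\op(a(\sigma))f$ has a unitary propagator which preserves $\Scal(\Rbb^d)$. Its norm on $\Sigma^k$ over a time $\tau$ is at most $C_ke^{K_k|\tau|}$, where $C_k,K_k$ depend only on these bounds. (The estimate is Gronwall's lemma, since $[\op(a),x^\alpha\partial^\beta]$ maps $\Sigma^{|\alpha|+|\beta|}$ to $L^2$.)
\item[(W4)] If $a(\sigma,\cdot)$ is a quadratic form with classical flow $F$, the propagator $M$ is metaplectic. That is, $M^{-1}\op(b)M=\op(b\circ F)$ and, with a root continuous in time,
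$$
MG_\Theta=\det(F_{11}+iF_{12}\Theta)^{-\frac12}G_{\Theta'},\qquad\Theta'=(F_{22}\Theta-iF_{21})(F_{11}+iF_{12}\Theta)^{-1}.
$$
\end{itemize}

\section{Composition with the half-time propagators}\label{sec:comp}

Our hypotheses are invariant under translations of time and under the replacement of $h_j(\sigma)$ by $-h_j(-\sigma)$. We may therefore take $s=-T$ and $t=T\geq0$. Set
$$
m=e^{\lambda T},\qquad m_\sigma=e^{\lambda(T-|\sigma|)},\qquad\delta=\eps m^6=\eps e^{3\lambda|t-s|}.
$$
Trajectories are labelled by their midpoint: $z_\sigma=\kappa^{(\sigma,0)}(w)$.

\subsection{Statement of intermediate results}

For a real parameter $\eta$ with $|\eta|\leq m^{-3}$, consider the profile Hamiltonian
\begin{equation}\label{eq:profile}
\hf(\sigma,X)=\int_0^1(1-\theta)\,X\cdot\Hess h_0(\sigma,z_\sigma+\theta\eta X)X\,d\theta+h_1(\sigma,z_\sigma+\eta X)-h_1(\sigma,z_\sigma).
\end{equation}
For $\eta\neq0$ the integral equals $\eta^{-2}[h_0(z_\sigma+\eta X)-h_0(z_\sigma)-\eta\nabla h_0(z_\sigma)\cdot X]$. So (W3) applies uniformly in $w$ and $\eta$. Denote the propagator of $\op(\hf)$ by $\Ucal_{w,\eta}(\sigma',\sigma)$. Differentiating in $\sigma'$ and using Hamilton's equations, one finds
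\begin{equation}\label{eq:intertwine}
U^\eps(\sigma',\sigma)\Lambda_{z_\sigma}=\exp\Big(\frac i\eps S^{(\sigma',\sigma)}(z_\sigma)-i\int_\sigma^{\sigma'}h_1(\rho,z_\rho)d\rho\Big)\,\Lambda_{z_{\sigma'}}\Ucal_{w,\sqrt\eps}(\sigma',\sigma).
\end{equation}
Changing the sign of $\eta$ conjugates $\Ucal_{w,\eta}$ by the reflection $x\mapsto-x$. The operator $M_w=\Ucal_{w,0}$ is metaplectic and belongs to the flow linearised along $z_\sigma$. The two wave packets which meet at time $0$ have the profiles
$$
f^\pm_{w,\eta}=\Ucal_{w,\eta}(0,\pm T)g^\pm .
$$
We abbreviate $M^\pm=M_w(0,\pm T)$. The first result controls the profiles in the frame of the linearised flow.

\begin{proposition}\label{prop:profile}
The profiles depend smoothly on $(w,\eta)$ with values in $\Scal(\Rbb^d)$. For all $k,\alpha,j$ and $|\eta|\leq m^{-3}$,
$$
\big\|(M^\pm)^{-1}\partial_w^\alpha\partial_\eta^jf^\pm_{w,\eta}\big\|_k\leq Cm^{2|\alpha|+3j}.
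$$
\end{proposition}

The second result concerns their overlap
$B(w,\zeta,\eta)=\langle f^-_{w,\eta},\Pi_\zeta f^+_{w,\eta}\rangle$.

\begin{proposition}\label{prop:amplitude}
We have $B(w,0,0)=(\det\Zcal(z_{-T}))^{-1/2}\neq0$. The functions
\begin{equation}\label{eq:amplitude}
a(\omega,\zeta,\vt)=\frac{B(m^{-2}\omega,m^{-1}\zeta,m^{-3}\vt)}{B(m^{-2}\omega,0,0)},\qquad\omega,\zeta\in\Rbb^{2d},\quad|\vt|\leq1,
\end{equation}
are bounded together with all their derivatives, uniformly in $T$. They satisfy $a(\omega,0,0)=1$ and $a(\omega,-\zeta,-\vt)=a(\omega,\zeta,\vt)$.
\end{proposition}

For $b\in S_1$ let $b^\sharp(z)=b(m^2\kappa^{(0,-T)}(z))$. The third result is the composition formula.

\begin{proposition}\label{prop:comp}
If $\delta\leq1$ and $b\in S_1$, then
\begin{equation}\label{eq:comp}
U^\eps(0,T)\,\Ical^\eps(\kappa^{(T,-T)};u_0b^\sharp)\,U^\eps(-T,0)=\op^\eps\big((\Acal b)(m^2\,\cdot)\big),
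\end{equation}
where $\Acal$ is linear and, for every $N$,
\begin{equation}\label{eq:Ln}
\Acal b=\sum_{n=0}^N\delta^nL_nb+\delta^{N+1}R_Nb,\qquad
L_nb=\frac{(D_\omega\cdot\partial_\zeta+\partial_\vt)^{2n}(ba)}{(2n)!}\Big|_{\zeta=0,\,\vt=0}.
\end{equation}
The operators $L_n$ do not depend on $\eps$, and $L_0=\id$. The $L_n$ and $R_N$ are continuous on $S_1$, uniformly in $T$ and $\eps$.
\end{proposition}

\subsection{Some auxiliary results}

Estimate (W3) is too crude for Proposition~\ref{prop:profile}. We will apply it only to a remainder of very high order, which the next lemma provides.

\begin{lemma}\label{lemma:egorov}
Let $\sigma\leq\sigma'$, $\nu=e^{\lambda(\sigma'-\sigma)}$ and $\eps\nu^2\leq1$. For each $n\geq1$ there are symbols $r$ and $e_\rho$, bounded in $S_\nu$, such that on $\Scal(\Rbb^d)$
$$
U^\eps(\sigma,\sigma')\hat X^\eps U^\eps(\sigma',\sigma)=\op^\eps\big(\kappa^{(\sigma',\sigma)}+\eps\nu r\big)+(\eps\nu)^n\int_\sigma^{\sigma'}U^\eps(\sigma,\rho)\op^\eps(e_\rho)U^\eps(\rho,\sigma)\,d\rho .
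$$
\end{lemma}
\begin{proof}
Define $\mathcal D_\rho$ by $\frac i\eps[H^\eps(\rho),\op^\eps(b)]=\op^\eps(\{h_0,b\}+\mathcal D_\rho b)$, where $\{h,b\}=\partial_\xi h\cdot\partial_xb-\partial_xh\cdot\partial_\xi b$. Suppose that $1\leq\mu\leq\nu$ and $|\partial^\alpha b|\leq C_\alpha\mu^{|\alpha|}$ for $|\alpha|\geq1$.

The remainder of order $l$ in the Moyal product of $h_j$ and $b$ has an integral form. It is $\eps^l$ times an average over $\theta\in[0,1]$ of terms
$$
e^{i\theta\eps Q(D_X,D_Y)}\big[\partial^\alpha h_j(X)\,\partial^\beta b(Y)\big]\Big|_{Y=X},\qquad|\alpha|=|\beta|=l,
$$
with a fixed non-degenerate bilinear form $Q$. Rescale $Y$ by $\mu$ and apply (W2). As $\eps\mu\leq1$, the remainder is bounded in $(\eps\mu)^lS_\mu$ for $l\geq2-j$. Take $l=3$ for $h_0$, where the terms of order $0$ and $2$ drop out of the commutator, and $l=1$ for $h_1$. Then $\mathcal D_\rho b$ is bounded in $(\eps^2\mu^3+\eps\mu)S_\mu$, hence in $\eps\mu S_\mu$.

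For $\sigma\leq\rho\leq\sigma'$ put $\nu_\rho=e^{\lambda(\sigma'-\rho)}$ and
$$
r^0_\rho=\kappa^{(\sigma',\rho)},\qquad r^{j+1}_\rho=\int_\rho^{\sigma'}(\mathcal D_{\rho'}r^j_{\rho'})\circ\kappa^{(\rho',\rho)}\,d\rho' .
$$
We use Lemma~\ref{lemma:flow} and $\int_\rho^{\sigma'}\nu_{\rho'}^j\,d\rho'\leq C\nu_\rho^j$ for $j\geq1$. By induction, $r^j_\rho$ and $\mathcal D_\rho r^{j-1}_\rho$ are bounded in $(\eps\nu_\rho)^jS_{\nu_\rho}$ for $j\geq1$. The operator $\partial_\rho+\{h_0,\cdot\}$ annihilates $r^0$ and maps $r^{j+1}$ to $-\mathcal D_\rho r^j$. Therefore
$$
\frac d{d\rho}\,U^\eps(\sigma,\rho)\op^\eps\Big(\sum_{j<n}r^j_\rho\Big)U^\eps(\rho,\sigma)=U^\eps(\sigma,\rho)\op^\eps(\mathcal D_\rho r_\rho^{n-1})U^\eps(\rho,\sigma).
$$
Integration from $\sigma$ to $\sigma'$ gives the claim.
\end{proof}

For $-T\leq\sigma\leq0$ write $M_\sigma=M_w(\sigma,-T)$ and $E_\sigma=F^{(\sigma,-T)}(z_{-T})$. By (L), $\|E_\sigma^{\pm1}\|\leq C_0m_\sigma$.

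\begin{lemma}\label{lemma:interaction}
Let $-T\leq\sigma\leq\sigma'\leq0$ and $|\eta|\leq m^{-3}$. Then $\Vcal=M_{\sigma'}^{-1}\Ucal_{w,\eta}(\sigma',\sigma)M_\sigma$ satisfies $\|\Vcal f\|_k\leq C\|f\|_{2k}$ for every $k$.
\end{lemma}
\begin{proof}
For $\eta=0$ we have $\Vcal=\id$. By reflection we may assume $\eta=\sqrt\eps>0$. It suffices to show that the components of $\Vcal^*\hat X\Vcal$ map $\Sigma^{k+2}$ to $\Sigma^k$ with uniform bounds, for each $k$. Indeed, $\Vcal$ is unitary, so
$$
\|\hat X_{j_1}\cdots\hat X_{j_l}\Vcal f\|=\|(\Vcal^*\hat X_{j_1}\Vcal)\cdots(\Vcal^*\hat X_{j_l}\Vcal)f\|.
$$
Let $W=\Lambda_{z_\sigma}M_\sigma$, so that $W^*\op^\eps(b)W=\op(b(z_\sigma+\eta E_\sigma\cdot))$. By \eqref{eq:intertwine} and (W4),
$$
\Vcal^*\hat X\Vcal=\eta^{-1}E_{\sigma'}^{-1}\,W^*\big(U^\eps(\sigma,\sigma')\hat X^\eps U^\eps(\sigma',\sigma)-z_{\sigma'}\big)W .
$$
We insert Lemma~\ref{lemma:egorov}, note that $\nu m_\sigma=m_{\sigma'}\leq m$, and obtain three terms.

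The first is $\op(\Psi)$ with
$$
\Psi(X)=\eta^{-1}E_{\sigma'}^{-1}\big(\kappa^{(\sigma',\sigma)}(z_\sigma+\eta E_\sigma X)-z_{\sigma'}\big).
$$
Here $\Psi(0)=0$ and $\Psi'(0)=\id$. For $|\alpha|\geq2$, Lemma~\ref{lemma:flow} gives
$$
|\partial^\alpha\Psi|\leq C\eta^{-1}m\,(\eta m)^{|\alpha|}\leq C\eta m^3\leq C .
$$
So (W1) applies with $l=2$.

The second term has the symbol $\eta\nu E_{\sigma'}^{-1}r(z_\sigma+\eta E_\sigma X)$. It is bounded in $S_1$, because $\eta m^2\leq1$.

The third term is
$$
\eta^{-1}(\eta^2\nu)^nE_{\sigma'}^{-1}\int_\sigma^{\sigma'}M_\sigma^{-1}\Ucal_{w,\eta}(\sigma,\rho)\,\op\big(e_\rho(z_\rho+\eta\,\cdot)\big)\,\Ucal_{w,\eta}(\rho,\sigma)M_\sigma\,d\rho .
$$
By (W1) and (W3), its norm on $\Sigma^k$ is at most
$$
C\eta^{2n-1}m^{n+1}Te^{4K_kT}\leq Cm^{4-5n}Te^{4K_kT}.
$$
Since $m=e^{\lambda T}$, this is bounded once $n$ is chosen large in terms of $k$.
\end{proof}

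The last lemma is responsible for the cancellation of the prefactor.

\begin{lemma}\label{lemma:overlap}
Let $\Delta=\langle M^-g^-,M^+g^+\rangle$. Then $\Delta=(\det\Zcal(z_{-T}))^{-1/2}\neq0$, and for all $\zeta\in\Rbb^{2d}$ and $\varphi^\pm\in\Scal(\Rbb^d)$
$$
|\langle M^-\varphi^-,\Pi_\zeta M^+\varphi^+\rangle|\leq C|\Delta|\,\|\varphi^-\|_{2d+1}\|\varphi^+\|_{2d+1}.
$$
\end{lemma}
\begin{proof}
We have $\Delta=\langle M_w(T,-T)g^-,g^+\rangle$. By (W4) and the Gaussian integral, this equals
$$
\det(F_{11}-iF_{12}\Theta^y)^{-\frac12}\det\big(\Theta^x+(F_{22}\Theta^y+iF_{21})(F_{11}-iF_{12}\Theta^y)^{-1}\big)^{-\frac12},
$$
which is $(\det\Zcal)^{-1/2}$. The branch is the one in \eqref{eq:u0}, by continuity in the final time.

Both $M^\pm g^\pm$ are centred Gaussians. Hence $\langle M^-g^-,\Pi_\zeta M^+g^+\rangle=\Delta e^{-Q(\zeta)}$ with a complex quadratic form $Q$. The left side is bounded in $\zeta$, so $\Re Q\geq0$ and its modulus is at most $|\Delta|$.

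Now expand $\varphi^\pm=\int c^\pm(\zeta')\Pi_{\zeta'}g^\pm\,d\zeta'$, where
$$
c^\pm(\zeta')=(2\pi)^{-d}\|g^\pm\|^{-2}\langle\Pi_{\zeta'}g^\pm,\varphi^\pm\rangle,\qquad|c^\pm(\zeta')|\leq C\langle\zeta'\rangle^{-2d-1}\|\varphi^\pm\|_{2d+1}.
$$
Metaplectic operators conjugate each $\Pi_{\zeta'}$ into another such operator, and products of these are again of this form up to a phase. Thus $|\langle M^-\Pi_{\zeta'}g^-,\Pi_\zeta M^+\Pi_{\zeta''}g^+\rangle|\leq|\Delta|$. It remains to integrate over $\zeta'$ and $\zeta''$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:profile}--\ref{prop:comp}}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
By time reversal it is enough to treat $f^-$. Put $f_\sigma=\Ucal_{w,\eta}(\sigma,-T)g^-$. For $\gamma=(\alpha,j)$ write $\partial^\gamma=\partial_w^\alpha\partial_\eta^j$ and $[\gamma]=2|\alpha|+3j$. Smoothness follows from Duhamel's formula for difference quotients, together with (W1) and (W3). For $\gamma\neq0$ we get
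\begin{equation}\label{eq:duhamel}
\partial^\gamma f_{\sigma'}=-i\sum_{0\neq\gamma'\leq\gamma}\binom{\gamma}{\gamma'}\int_{-T}^{\sigma'}\Ucal_{w,\eta}(\sigma',\sigma)\,\op(\partial^{\gamma'}\hf)\,\partial^{\gamma-\gamma'}f_\sigma\,d\sigma .
\end{equation}

For $\gamma\neq0$, \eqref{eq:profile} shows that $\partial^\gamma\hf$ is a sum of integrals over $\theta\in[0,1]$ of products of three factors:
\begin{itemize}
\item a product of $w$-derivatives of $z_\sigma$ of total order $|\alpha|$,
\item a monomial in $X$ of degree at most $j+2$, with bounded coefficient,
\item a derivative of $h_0$ of order $\geq2$, or of $h_1$ of order $\geq1$, at $z_\sigma+\theta\eta X$.
\end{itemize}
Lemma~\ref{lemma:flow} and $|\eta|\,\|E_\sigma\|\leq C_0$ give, for all $\beta$,
$$
\big|\partial_X^\beta\big[(\partial^\gamma\hf)(\sigma,E_\sigma X)\big]\big|\leq Ck_\gamma(\sigma)\langle X\rangle^{j+2},\qquad k_\gamma(\sigma)=e^{|\alpha|\lambda|\sigma|}m_\sigma^{j+2}.
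$$
So $M_\sigma^{-1}\op(\partial^\gamma\hf)M_\sigma$ maps $\Sigma^{k+j+2}$ to $\Sigma^k$ with norm at most $Ck_\gamma(\sigma)$. Since $e^{|\alpha|\lambda|\sigma|}\leq m^{(|\alpha|-1)_+}e^{\lambda|\sigma|}$ and $m_\sigma=me^{-\lambda|\sigma|}$,
$$
\int_{-T}^0k_\gamma(\sigma)\,d\sigma\leq Cm^{j+2+(|\alpha|-1)_+}\leq Cm^{[\gamma]}\qquad(\gamma\neq0).
$$

We claim that $\|M_\sigma^{-1}\partial^\gamma f_\sigma\|_k\leq Cm^{[\gamma]}$ for all $k$ and all $\sigma\in[-T,0]$. For $\gamma=0$ this is Lemma~\ref{lemma:interaction}. The induction step follows from \eqref{eq:duhamel}, Lemma~\ref{lemma:interaction} and the last estimate, because $[\gamma']+[\gamma-\gamma']=[\gamma]$. Finally take $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplitude}]
We have $B(w,0,0)=\Delta(w)$ and $\partial_{\zeta_l}\Pi_\zeta=-\frac i2(\hat X_l\Pi_\zeta+\Pi_\zeta\hat X_l)$. Thus $\partial_w^\alpha\partial_\zeta^\beta\partial_\eta^jB$ is a linear combination of overlaps of $(w,\eta)$-derivatives of $f^\pm$, on which $|\beta|$ components of $\hat X$ act in total. By (W4) and (L), moving a component of $\hat X$ through $M^\pm$ costs a factor $Cm$. Lemma~\ref{lemma:overlap} and Proposition~\ref{prop:profile} therefore give
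$$
|\partial_w^\alpha\partial_\zeta^\beta\partial_\eta^jB(w,\zeta,\eta)|\leq C|\Delta(w)|\,m^{2|\alpha|+|\beta|+3j}.
$$
In particular $|\partial^\alpha\Delta|\leq C|\Delta|m^{2|\alpha|}$, and hence $|\partial^\alpha(1/\Delta)|\leq C|\Delta|^{-1}m^{2|\alpha|}$. The bounds for $a$ follow by Leibniz' rule. The reflection $x\mapsto-x$ fixes $g^\pm$ and changes the signs of $\eta$ and $\zeta$, which proves the symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $\eta=\sqrt\eps$ and $\vt=m^3\eta=\sqrt\delta$. Suppose first that $b$ has compact support. Substitute $z=z_{-T}(w)$ in \eqref{eq:FIO} and apply \eqref{eq:intertwine} to both wave packets. The actions cancel, and the integrals of $h_1$ cancel the one in \eqref{eq:u0}. So the left side of \eqref{eq:comp} is
$$
\frac1{(2\pi\eps)^d}\int\frac{b(m^2w)}{\Delta(w)}\,\Lambda_w|f^+_{w,\eta}\rangle\langle f^-_{w,\eta}|\Lambda_w^*\,dw .
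$$
The Weyl symbol of $|f^+\rangle\langle f^-|$ is $(2\pi)^{-d}\int e^{i\zeta\cdot X}B(w,\zeta,\eta)\,d\zeta$. Hence our operator has the $\eps$-Weyl symbol
$$
\frac1{(2\pi\eta)^{2d}}\iint e^{\frac i\eta\zeta\cdot(X-w)}\,b(m^2w)\,a(m^2w,m\zeta,\vt)\,d\zeta\,dw .
$$
The integrand is a Schwartz function of $(w,\zeta)$. After rescaling $w$ by $m^2$ and $\zeta$ by $m$, the symbol becomes $(\Acal b)(m^2X)$, where
\begin{align*}
\Acal b(\omega)&=\frac1{(2\pi\vt)^{2d}}\iint e^{\frac i\vt\zeta\cdot(\omega-\omega')}b(\omega')a(\omega',\zeta,\vt)\,d\zeta\,d\omega'\\
&=e^{i\vt D_\omega\cdot D_\zeta}\big[b(\omega)a(\omega,\zeta,\vt)\big]\Big|_{\zeta=0}.
\end{align*}
We define $\Acal$ on $S_1$ by the last expression. For general $b\in S_1$, apply the result to $b\,\chi(\cdot/l)$ with a cutoff $\chi$ equal to $1$ near $0$, and let $l\to\infty$. Both sides of \eqref{eq:comp} converge weakly, by \eqref{eq:crude} and (W2).

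By (W2) and Proposition~\ref{prop:amplitude}, the last expression is a smooth function of $\vt\in[-1,1]$ with values in $S_1$. Its $\vt$-derivatives are bounded uniformly in $T$. It is even in $\vt$ by the symmetry of $a$. Taylor's formula at $\vt=0$ gives \eqref{eq:Ln}, and $L_0=\id$ because $a(\omega,0,0)=1$.
\end{proof}

\section{Uniform approximation up to the critical time}\label{sec:main}

\begin{theorem}\label{theo:main}
Assume {\rm(H)} and {\rm(L)}, and let $u_0$ be given by \eqref{eq:u0}. There are symbols $u_n(t,s,\cdot)\in S_1$, independent of $\eps$, with
\begin{equation}\label{eq:un}
|u_n(t,s,z)|\leq C_n\,e^{3n\lambda|t-s|}\,|u_0(t,s,z)|,
\end{equation}
such that for every $N\geq0$ the operator $U^\eps_N(t,s)=\Ical^\eps(\kt;\sum_{n=0}^N\eps^nu_n)$ satisfies
\begin{equation}\label{eq:main}
\|U^\eps(t,s)-U^\eps_N(t,s)\|\leq C_N\big(\eps e^{3\lambda|t-s|}\big)^{N+1}\qquad\text{whenever }\eps e^{3\lambda|t-s|}\leq1 .
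\end{equation}
For fixed $t,s$, the $u_n$ are the only $\eps$-independent symbols in $S_1$ for which these errors are $O(\eps^{N+1})$. In particular they coincide with those of \cite{SR,Ro}.
\end{theorem}

\begin{corollary}\label{coro:energy}
Let $H^\eps$ be as in \eqref{eq:TDSE}, where $V$ has bounded derivatives of all orders $\geq2$ and $V(x)\to\infty$ as $|x|\to\infty$. Let $I$ be a compact interval and $\chi\in C_c^\infty(\mathrm{int}\,I)$. Suppose that the bound in {\rm(L)} holds for $z\in h^{-1}(I)$ only. Then
$$
\big\|\big(U^\eps(t,0)-U_N^\eps(t,0)\big)\chi(H^\eps)\big\|\leq C_N\big(\eps e^{3\lambda|t|}\big)^{N+1}\qquad\text{whenever }\eps e^{3\lambda|t|}\leq1 .
$$
\end{corollary}

\begin{remark}\hfill
\begin{enumerate}
\item For $|t-s|\leq C_T\log\eps^{-1}$ with $3\lambda C_T<1$, the error is $O(\eps^{(N+1)(1-3\lambda C_T)})$. So the exponent $\rho(C_T)$ of \cite[Corollary~1]{SR} can be taken to be $3\lambda C_T$.
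\item The times $t,s$ are frozen in the proof. Time-dependent widths $\Theta^x(t)$ in a compact set are therefore included. The constants depend on $h_1$ only through the bounds in (H), so $h_1$ may also depend on $\eps$; the $u_n$ then do so through $h_1$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Normalise the times as in Section~\ref{sec:comp} and define
\begin{equation}\label{eq:bn}
b_0=1,\qquad b_n=-\sum_{j=1}^nL_jb_{n-j},\qquad u_n=m^{6n}u_0b_n^\sharp .
\end{equation}
The $b_n$ are bounded in $S_1$ uniformly in $T$, which gives \eqref{eq:un}. For fixed $T$, the function $\det\Zcal$ belongs to $S_1$. It is bounded away from zero since $|\Delta|\leq\|g^-\|\|g^+\|$. Hence $u_0^{\pm1}$ and the $u_n$ belong to $S_1$.

We have $\eps^nu_n=\delta^nu_0b_n^\sharp$. By Proposition~\ref{prop:comp} and \eqref{eq:bn},
\begin{equation}\label{eq:error}
U^\eps(T,-T)-U_N^\eps(T,-T)=\delta^{N+1}\,U^\eps(T,0)\,\op^\eps\big((b_{N+1}+\delta r_N)(m^2\,\cdot)\big)\,U^\eps(0,-T),
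\end{equation}
with $r_N$ bounded in $S_1$. The symbol on the right is bounded in $S_{m^2}$, and $\eps m^4\leq1$. So \eqref{eq:main} follows from (W1).

For uniqueness, fix $T$ and let $u\in S_1$ satisfy $\|\Ical^\eps(\kappa^{(T,-T)};u)\|\to0$. Write $u=u_0b^\sharp$ with $b\in S_1$. Proposition~\ref{prop:comp} gives $\|\op^\eps(b(m^2\cdot))\|\to0$, and testing on coherent states shows $b=0$. Apply this to the first non-zero difference of two admissible sequences.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:energy}]
Choose $\phi$ with $\phi'\in C_c^\infty(\mathrm{int}\,I,[0,1])$ and $\phi(E)=E$ on an open interval $I'\supset\supp\chi$. The Hamiltonian $\tilde h=\phi\circ h$ is constant outside a compact set, and its flow is $z\mapsto\kappa^{\phi'(h(z))t}(z)$. The Jacobian of this flow is bounded by $C_0e^{\lambda|t|}+C|t|$ everywhere. So Theorem~\ref{theo:main} applies to $\tilde h$ with the given $\lambda$. We mark the corresponding objects by a tilde.

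By the semiclassical functional calculus \cite[Chapter~8]{DS}, $\chi(H^\eps)$ is microlocalised in the compact subset $h^{-1}(\supp\chi)$ of $\Omega=h^{-1}(I')$. Thus
$$
\|(H^\eps-\tilde H^\eps)\chi(H^\eps)\|=O(\eps^\infty),\qquad\|\mathbf 1_{\Omega^c}\Tcal\chi(H^\eps)\|=O(\eps^\infty).
$$
The first bound and Duhamel's formula give $\|(U^\eps-\tilde U^\eps)\chi(H^\eps)\|=O(|t|\eps^\infty)$.

The Taylor coefficients of $a$ at $\vt=0$ involve only derivatives of the Hamiltonian along the trajectory, by \eqref{eq:profile} and \eqref{eq:duhamel}. Hence the integrands in \eqref{eq:FIO} for $U_N^\eps$ and $\tilde U^\eps_N$ agree on the invariant open set $\Omega$. Elsewhere their symbols are $O(e^{C|t|})=O(\eps^{-C'})$, by \eqref{eq:un} with the global rate. The second bound and \eqref{eq:crude} give $\|(U_N^\eps-\tilde U_N^\eps)\chi(H^\eps)\|=O(\eps^\infty)$.
\end{proof}

\section{Optimality}\label{sec:sharp}

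In this section $\Theta^x=\Theta^y=\id$, and $g_z^\eps=\Lambda_z(\pi^{-d/4}G_{\id})$ is the normalised coherent state centred at $z$.

\begin{theorem}\label{theo:sharp}
Let $d\geq2$. There are a potential $V\in S_1$, for which $h=\frac12|\xi|^2+V(x)$ has $\sup\|\Hess h\|=1$, and points $z(t)\in\Rbb^{2d}$ with the following property. For each $N\geq0$ there are $c_N^*>0$ and a function $o_N(t)$, tending to $0$ as $t\to\infty$, such that
$$
\left|\frac{\big\|\big(e^{-\frac i\eps H^\eps t}-U_N^\eps(t,0)\big)g^\eps_{z(t)}\big\|}{(\eps e^{3t})^{N+1}}-c_N^*\right|\leq C_N(\eps e^{3t})^{\frac12}+o_N(t)\qquad\text{for }t\geq0,\ \eps e^{3t}\leq1 .
$$
For $d=1$ the same holds with a time-dependent potential, on the interval $[-\frac t2,\frac t2]$.
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Here (L) holds with $C_0=\lambda=1$. Taking $\eps e^{3t}$ equal to a small constant and using Theorem~\ref{theo:main}, we obtain for this $V$ and every $N$
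$$
\lim_{\eps\to0}\ \sup_{0\leq t\leq t(\eps)}\big\|e^{-\frac i\eps H^\eps t}-U_N^\eps(t,0)\big\|=0\quad\Longleftrightarrow\quad\lim_{\eps\to0}\eps e^{3t(\eps)}=0 .
$$
\item The optimality concerns the class of Hamiltonians defined by (H) and (L). Smaller classes, such as uniformly hyperbolic flows or autonomous systems with $d=1$, may admit longer times. We do not decide this.
\end{enumerate}
\end{remark}

\begin{proof}
\emph{Step 1: the potential.} Let $k_2(\sigma)=2\cosh^{-2}\sigma-1$. Choose a non-zero $k_3\in C_c^\infty(\Rbb,[0,\frac14])$ supported where $|k_2|\leq\frac12$. With a large constant $R$, put
$$
V(x)=k_2(x_2/R)(1-\cos x_1)+\tfrac16k_3(x_2/R)\sin^3x_1 .
$$
Where $k_3\neq0$ we have $|\partial_1^2V|\leq\frac34$, and elsewhere $|\partial_1^2V|\leq|\cos x_1|$. Hence
$$
1-|\partial_1^2V|\geq\tfrac14\sin^2x_1,\qquad|\partial_1\partial_2V|\leq CR^{-1}|\sin x_1|,\qquad|\partial_2^2V|\leq CR^{-2},
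$$
with $C$ independent of $R$. For large $R$ this gives $\id\pm\Hess V\geq0$, so $\sup\|\Hess h\|=1$. We fix such an $R$. For $d=1$, replace $x_2/R$ by the time, take the trajectory at rest at the origin, and omit the variables $x'=(x_2,\dots,x_d)$ below.

Since $\nabla V=0$ on $\{x_1=0\}$, the curve $(R\sigma e_2,Re_2)$ is a trajectory. Its midpoint is $w_0=(0,Re_2)$. Along it, the linearised motion is free in $x'$ and obeys $\ddot x_1=-k_2(\sigma)x_1$. The fundamental solutions of this equation at $\sigma=0$ are
$$
v(\sigma)=\frac1{\cosh\sigma},\qquad\tilde v(\sigma)=\frac12\Big(\sinh\sigma+\frac\sigma{\cosh\sigma}\Big).
$$
We take $T=t/2$, so that $m=e^T$, and $z(t)=(-RTe_2,Re_2)$.

\emph{Step 2: the profiles as $T\to\infty$.} Fix $\omega,\zeta\in\Rbb^{2d}$ and $|\vt|\leq1$; constants in Steps 2 and 3 may depend on them. Let $T\geq1$, $w=w_0+m^{-2}\omega$ and $\eta=m^{-3}\vt$. By Lemma~\ref{lemma:flow}, the position component of $z_\sigma$ is
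$$
R\sigma e_2+m^{-2}Y_\sigma(\omega)+O(m^{-4}e^{2|\sigma|}).
$$
Here $Y_\sigma$ is linear, $\|Y_\sigma\|\leq e^{|\sigma|}$ and $Y_\sigma(e_1)=v(\sigma)e_1$. Define
$$
\ell_\sigma(\omega)=Y_\sigma(\omega)\cdot\nabla\partial_1^2V(R\sigma e_2),\qquad\varrho_\sigma(r)=\tfrac12\ell_\sigma(\omega)r^2+\tfrac16\vt k_3(\sigma)r^3 .
$$
Taylor expansion in \eqref{eq:profile} gives
$$
\hf=\tfrac12|\xi|^2+\tfrac12k_2(\sigma)x_1^2+\varrho_\sigma(x_1/m)+V_\sigma(x),
$$
where
\begin{equation}\label{eq:Vsigma}
|V_\sigma(x)|\leq C\big(m^{-4}e^{2|\sigma|}|x|^2+m^{-6}|x|^4+m^{-2}e^{|\sigma|}|x||x'|+m^{-3}|x|^2|x'|\big).
\end{equation}

Let $M=M_{w_0}$ be the propagator of $\frac12|\xi|^2+\frac12k_2x_1^2$. By (W4),
$$
M(0,\pm T)g^\pm=m^{-\frac12}\varphi_1^\pm(x_1/m)\,\varphi_2^\pm(x').
$$
The $\varphi_2^\pm$ are freely evolved Gaussians, and $|\langle\varphi_2^-,\varphi_2^+\rangle|\geq C^{-1}T^{-(d-1)/2}$. The $\varphi_1^\pm$ are normalised multiples of $G_{\Theta_\pm}$, where
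$$
\Theta_\pm=m^2\,\frac{v+i\dot v}{\dot{\tilde v}-i\tilde v}\Big|_{\sigma=\pm T}\longrightarrow8\qquad(T\to\infty).
$$
For $\sigma$ between $\pm T$ and $0$, consider the approximate profiles
$$
\tilde f^\pm_\sigma=M(\sigma,0)\big[m^{-\frac12}\varphi^\pm_{1,\sigma}(x_1/m)\,\varphi_2^\pm(x')\big],\qquad
\varphi^\pm_{1,\sigma}(r)=e^{-i\int_{\pm T}^\sigma\varrho_\rho(v(\rho)r)d\rho}\varphi_1^\pm(r).
$$
They satisfy $\tilde f^\pm_{\pm T}=g^\pm$. Since $\int e^{|\rho|}v(\rho)^2d\rho<\infty$, the $\varphi^\pm_{1,\sigma}$ are bounded in $\Scal(\Rbb)$. In the variable $r=x_1/m$,
$$
M(0,\sigma)\,\frac{x_1}m\,M(\sigma,0)=v(\sigma)r+m^{-2}\tilde v(\sigma)D_r,
$$
with $|v|\leq2e^{-|\sigma|}$ and $m^{-2}|\tilde v|\leq Cm^{-1}\leq Ce^{-|\sigma|}$. It follows that
$$
\big\||x_1|^j|x'|^l\tilde f^\pm_\sigma\big\|\leq C(me^{-|\sigma|})^jT^l .
$$
With \eqref{eq:Vsigma}, this gives $\|V_\sigma\tilde f_\sigma^\pm\|\leq CT^4/m$. Using $|\ell_\sigma|\leq Ce^{|\sigma|}$ we also find
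$$
\big\|\big[\varrho_\sigma(vr+m^{-2}\tilde vD_r)-\varrho_\sigma(vr)\big]\varphi^\pm_{1,\sigma}\big\|\leq C/m .
$$
These two terms bound $\|(i\partial_\sigma-\op(\hf))\tilde f^\pm_\sigma\|$. By Duhamel's formula and unitarity,
\begin{equation}\label{eq:approx}
\|f^\pm_{w,\eta}-\tilde f_0^\pm\|\leq CT^5/m .
\end{equation}

\emph{Step 3: the limit of the amplitude.} The operators $D_{x_1}$, $x'$ and $D_{x'}$ applied to $\tilde f_0^+$ have norm $O(T)$. Hence $\Pi_{\zeta/m}\tilde f_0^+=e^{-i\zeta_1x_1/m}\tilde f_0^++O(T/m)$. Together with \eqref{eq:approx}, this gives
$$
B(w,\zeta/m,\eta)=\langle\varphi_2^-,\varphi_2^+\rangle\int\overline{\varphi_1^-}\varphi_1^+\,e^{i\int_{-T}^T\varrho_\sigma(v(\sigma)r)d\sigma-i\zeta_1r}\,dr+O(T^5/m).
$$
The error is exponentially small in $T$, and so negligible against $\langle\varphi_2^-,\varphi_2^+\rangle$. Put
$$
\Gamma=\int_\Rbb k_3v^3\,d\sigma>0,\qquad y(\omega)=8-\frac i2\int_\Rbb\ell_\sigma(\omega)v(\sigma)^2d\sigma .
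$$
The function $y$ is affine, with $\partial_{\omega_1}y=-\frac i2\Gamma$. Dividing by the same formula for $\zeta=0$ and $\vt=0$, we obtain
\begin{equation}\label{eq:ainfty}
\lim_{T\to\infty}a(m^2w_0+\omega,\zeta,\vt)=a_\infty(\omega,\zeta,\vt):=\sqrt{\frac{y(\omega)}\pi}\int_\Rbb e^{-y(\omega)r^2+\frac i6\Gamma\vt r^3-i\zeta_1r}\,dr .
\end{equation}
By the uniform bounds of Proposition~\ref{prop:amplitude}, this pointwise convergence holds locally uniformly with all derivatives. So $b_n(m^2w_0+\cdot)$ converges to the function $b_n^\infty$ defined by \eqref{eq:Ln} and \eqref{eq:bn} with $a_\infty$ in place of $a$. Lemma~\ref{lemma:airy} in the appendix yields
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}b_{N+1}(m^2w_0)=c_{N+1}\big(\Gamma^2/2048\big)^{N+1}=:c_N^*>0 .
\end{equation}

\emph{Step 4: the error.} Let now $\eta=\sqrt\eps$ and $\delta=\eps e^{3t}\leq1$. By \eqref{eq:intertwine}, $U^\eps(0,-T)g^\eps_{z(t)}=\Lambda_{w_0}f$, where $f$ is a normalised multiple of $f^-_{w_0,\eta}$. Proposition~\ref{prop:profile} and (W4) give $\|f\|_1\leq Cm$. By \eqref{eq:error} and (W1),
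$$
\delta^{-N-1}\big\|(U^\eps-U^\eps_N)(T,-T)\,g^\eps_{z(t)}\big\|=\big\|\op\big(b_{N+1}(m^2w_0+\eta m^2\,\cdot)\big)f\big\|+O(\delta).
$$
The function $b_{N+1}(m^2w_0+\eta m^2X)-b_{N+1}(m^2w_0)$ and its derivatives are bounded by $C\eta m^2\langle X\rangle$. By (W1), the right side is therefore
$$
|b_{N+1}(m^2w_0)|+O(\eta m^2\|f\|_1)+O(\delta)=|b_{N+1}(m^2w_0)|+O(\sqrt\delta).
$$
Since $b_{N+1}$ does not depend on $\eps$, the theorem follows from \eqref{eq:limit}.
\end{proof}

\appendix
\section{Gaussian integrals with a cubic phase}

Up to a factor $(3/2)^n$, the numbers $c_n$ below are the coefficients in the asymptotic series of the Airy function. We only need that none of them vanishes.

\begin{lemma}\label{lemma:airy}
Let $c_0=1$ and $c_{n+1}=\frac{(6n+1)(6n+5)}{48(n+1)}c_n$. For the amplitude $a_\infty$ of \eqref{eq:ainfty}, the recursion \eqref{eq:bn} has the solution $b_n^\infty=c_n(\Gamma/2)^{2n}y^{-3n}$.
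\end{lemma}
\begin{proof}
For $\Re y>0$ and real $\tau,s$ let
$$
J_s(y,\tau)=\frac1{\sqrt\pi}\int_\Rbb(y+i\tau r)^sE\,dr,\qquad E=e^{-yr^2-\frac23i\tau r^3}.
$$
This function is holomorphic in $y$ and smooth in $\tau$. Under the integral in \eqref{eq:ainfty}, the operator $D_\omega\cdot\partial_\zeta$ acts as $-r\partial_{\omega_1}$. Moreover $y(\omega-\vt re_1)=y(\omega)+i\tau r$ with $\tau=\Gamma\vt/2$. So $L_n(y^{-3j})$ is the coefficient of $\vt^{2n}$ in the Taylor series of $J_{\frac12-3j}(y,\Gamma\vt/2)$. It thus suffices to show that the formal power series in $\tau$
$$
\mathcal J=\sum_{j\geq0}c_j\tau^{2j}J_{\frac12-3j}(y,\tau)
$$
equals $1$.

Since $\partial_rE=-2r(y+i\tau r)E$, integration by parts gives
\begin{align*}
\frac1{\sqrt\pi}\int r(y+i\tau r)^sE\,dr&=\frac{i\tau}2(s-1)J_{s-2},\\
\frac1{\sqrt\pi}\int r^2(y+i\tau r)^sE\,dr&=\frac12J_{s-1}-\frac{\tau^2}4(s-1)(s-3)J_{s-4}.
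\end{align*}
Hence $\partial_yJ_s=(s-\frac12)J_{s-1}+\frac{\tau^2}4(s-1)(s-3)J_{s-4}$, and
$$
\partial_y\mathcal J=\sum_{j\geq0}\Big(\frac{(6j+1)(6j+5)}{16}c_j-3(j+1)c_{j+1}\Big)\tau^{2j+2}J_{-\frac72-3j}=0 .
$$
By scaling, the coefficient of $\tau^l$ in $\mathcal J$ is a constant multiple of $y^{-3l/2}$. It must therefore vanish for $l\geq1$. The constant term is $J_{1/2}(y,0)=1$.
\end{proof}

\end{document}
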